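\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\bd}{\partial}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Index}{index}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of equivariant multiplicity one]{A short proof of multiplicity one for equivariant min-max in prescribed homology classes}
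\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of T.~Wang's theorem that, for a $G$-bumpy metric or an invariant metric of positive Ricci curvature, the equivariant volume spectrum of a $G$-homology class is realized by multiplicity one minimal hypersurfaces in that class. The main step is an elementary argument, valid in every dimension, which produces a positive Jacobi field on a smooth Allen--Cahn limit interface of higher multiplicity. It uses no hypersurfaces of prescribed mean curvature, no sheeting theorem for the transition layers, and no Toda system.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivations}
The min-max theory of Almgren, Pitts \cite{Pitts} and Schoen--Simon \cite{SS} finds closed minimal hypersurfaces, but it finds them with integer multiplicities. Distinct min-max values may therefore come from a single hypersurface. Marques--Neves \cite{MN} conjectured that the multiplicities equal one for generic metrics. Chodosh--Mantoulidis \cite{CM} proved this for Allen--Cahn min-max in dimension three. Zhou \cite{Zhou} proved it for the volume spectrum in dimensions three to seven, by approximating with hypersurfaces of prescribed mean curvature (PMC).

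Now let a compact Lie group $G$ act by isometries on a closed connected manifold $(M^{n+1},g_{_M})$, with
\begin{equation}\label{eq:codim}
3\le \codim(G\cdot p)\le 7\qquad\text{for all }p\in M .
\end{equation}
The dimension of $M$ is not restricted. T.~Wang \cite{Wang} proposed the following refinement of Yau's conjecture on the abundance of minimal surfaces.

\begin{conjecture}[\cite{Wang}]
Each $G$-homology class of hypersurfaces has infinitely many closed embedded minimal representatives.
\end{conjecture}

He confirmed it for generic metrics and classes of locally $G$-boundary-type, by extending Zhou's theorem. His proof builds an equivariant PMC min-max theory, with its own regularity, compactness, genericity and index theorems, and then follows Zhou's approximation scheme. See \cite{LW} for later progress on the conjecture.

Two recent papers point to an Allen--Cahn approach. Caju--Gaspar--Marx-Kuo \cite{CGM} realize the equivariant volume spectrum of the trivial class by limit interfaces with multiplicities. Liu--Luo--Wang--Wei--Wei--Wu \cite{LLWWWW} prove multiplicity one for solutions of bounded Morse index in dimensions three to seven. They deduce it from a sheeting theorem in dimensions at most ten, which rests on excess decay, a classification of entire solutions through the Toda system, and the estimates of Wang--Wei \cite{WW}. This does not cover \eqref{eq:codim}, where the dimension is arbitrary and only the equivariant index is bounded. We show that multiplicity one can be proved without any sheeting theorem.

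\subsection{Main results}
The prefix `$G$-' means $G$-invariant. Fix a closed embedded $G$-hypersurface $\Sigma_0$, possibly empty, of \emph{locally $G$-boundary-type}: in some $G$-neighborhood of each orbit, $\Sigma_0$ is the mod $2$ boundary of an open $G$-set. Its $G$-homology class $[\Sigma_0]^G$ consists of the mod $2$ cycles $\llbracket\Sigma_0\rrbracket+\bd\Omega$, with $\Omega$ a $G$-set of finite perimeter. The widths $\omega_k=\omega_k([\Sigma_0]^G,g_{_M})$ are recalled in Section~\ref{ss:width}. We write $\Index_G$ for the Morse index on $G$-invariant normal fields, and
\[L_\Sigma=\Delta_\Sigma+|A_\Sigma|^2+\Ric_M(\nu,\nu),\]
which acts on functions whether or not $\Sigma$ is two-sided. The metric is \emph{$G$-bumpy} if no finite cover of a closed embedded minimal $G$-hypersurface has a nontrivial Jacobi field. A $G$-set is \emph{$G$-connected} if $G$ permutes its components transitively.

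\begin{theorem}\label{thm:main}
Assume \eqref{eq:codim}. For every $G$-invariant metric and every $k$, there are disjoint, smooth, closed, embedded, $G$-connected minimal $G$-hypersurfaces $\Sigma_1,\dots,\Sigma_q$ and positive integers $m_1,\dots,m_q$ such that
\[\omega_k=\sum_j m_j\Area(\Sigma_j),\qquad \sum_j\Index_G(\Sigma_j)\le k,\qquad \sum_j m_j\llbracket\Sigma_j\rrbracket=\llbracket\Sigma_0\rrbracket+\bd\Omega \pmod 2\]
for some open $G$-set $\Omega$. If $m_j>1$, then $L_{\Sigma_j}\varphi=0$ has a positive solution. In particular, every $m_j$ equals one if $g_{_M}$ is $G$-bumpy or if $\Ric_M>0$.
\end{theorem}

\begin{theorem}\label{thm:infinite}
Assume \eqref{eq:codim}, and let $l+1=\min_p\codim(G\cdot p)$. If $g_{_M}$ is $G$-bumpy or $\Ric_M>0$, then $[\Sigma_0]^G$ contains closed embedded minimal $G$-hypersurfaces $\Sigma^k$, $k\ge1$, with $\Area(\Sigma^k)\sim k^{1/(l+1)}$. Hence it contains infinitely many. They are connected when $\Ric_M>0$.
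\end{theorem}

These statements contain Theorems 1.4 and 1.5 of \cite{Wang}, and the dichotomy for general metrics in Remark 1.6 there. The PMC existence theorem of that paper is neither used nor reproved.

Beyond textbook material, we quote the convergence and regularity theory of limit interfaces (Theorem~\ref{thm:limit}) and an abstract min-max principle (Theorem~\ref{thm:minmax}). The former is deep, but it allows arbitrary multiplicities. It plays the part that the Pitts and Schoen--Simon regularity theory plays in \cite{Wang}. For Theorem~\ref{thm:infinite} we also use the growth of the widths and Frankel's theorem, as \cite{Wang} does. No result of \cite{CGM,CM,Dey,LLWWWW,Wang,Zhou} is assumed.

\subsection{Odd functions and the comparison of widths}
As in \cite{Wang}, we encode the homology class by a double cover. We then apply the Allen--Cahn min-max of \cite{Gua,GG} to odd $G$-invariant functions on the cover. The use of such functions to reach a nontrivial class goes back to Baldo--Orlandi \cite{BO}. For the trivial class, the convergence of the min-max values to $\omega_k$ is due to \cite{GG,Dey} without symmetry, and to \cite{CGM} with symmetry. We obtain both inequalities, for every class, from one cut-and-paste construction. It combines cuts of small area, in the spirit of \cite{Pitts,Guth}, with comparison against a constrained minimizer, in the spirit of \cite{CL}.

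\subsection{Jacobi fields from integral estimates}
Suppose that solutions with transition width $\e$ converge to $m\Sigma$ with $m>1$. Let $\lambda$ be their $L^2$ height over $\Sigma$. Several layers do not fit in a slab of width $O(\e)$, so $\e=o(\lambda)$. We insert two test functions in the stability inequality.
\begin{itemize}
\item The function $1-u^2$ shows that the nearly horizontal part $R$ of a typical level set has mean curvature $O(\e)$ in $L^1$.
\item The length of the horizontal gradient shows that $\mc H^{n-1}(\bd R)=O(\lambda^{3/2}+\e)$.
\end{itemize}
Both errors are $o(\lambda)$. So the top and the bottom of $R$, divided by $\lambda$, converge to Jacobi fields, although they may be discontinuous. A suitable choice of reference hypersurface forces the two limits to differ, and their difference is positive. We never need to exclude necks between the layers.

The separate tools have antecedents. The substitution $u=\tanh(d/\e)$ is used in \cite{ESS}, and Lemma~\ref{lem:modica} is a Riemannian form of Modica's inequality \cite{Modica}. The test function $1-u^2$ has been used for entire solutions, see \cite{Vil}. The second test function is Tonegawa's \cite{Ton}. Discrepancy bounds of order $\e^2$, and the use of Tonegawa's inequality to make the steep region negligible, also appear in the first stage of \cite{LLWWWW}, which is the work closest to ours. Blowing up by the height is classical \cite{SS}, and strictly stable limits were treated by barriers in \cite{GMN}. Our contribution is to show that the two integral bounds above already give the Jacobi field, in a single blow-up.

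\subsection{Outline}
Section~\ref{sec:pre} fixes the setting and states the quoted results. Section~\ref{sec:width} compares the widths. Section~\ref{sec:est} proves the estimates for solutions. Section~\ref{sec:mult} constructs the Jacobi field and proves the main theorems.

\section{Preliminary}\label{sec:pre}

\subsection{Lift to a double cover}
At each $p\in M$ there are exactly two germs of functions $M\setminus\Sigma_0\to\{\pm1\}$ that are locally constant and change sign across $\Sigma_0$. These germs form a double cover $\widetilde M\to M$, possibly disconnected. The group $G$ acts on germs, and it commutes with the deck involution $\iota$.

A \emph{section} is a $G$-invariant function $f$ on $\widetilde M$ with $f\circ\iota=-f$. It is a \emph{unit} section if $|f|=1$ a.e. Even expressions, such as $|f|$, $|\nabla f|$ or the product of two sections, are regarded as functions on $M$ and integrated over $M$. Evaluating a germ at its base point defines a unit section $v_0$, which jumps exactly across $\Sigma_0$.

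If $\Sigma_0=\bd\Omega$ in an open $G$-set $U$, with $\Omega$ invariant, then the germs of $1-2\cdot\one_\Omega$ form a $G$-invariant sheet over $U$. So the hypothesis on $\Sigma_0$ gives a continuous unit section near each orbit. Call a tube $B_r(G\cdot p)$ \emph{small} if $r$ is less than the normal injectivity radius of $G\cdot p$ and there is a continuous unit section over the tube.

For a unit section $v$ of bounded variation, put
\[T_v=\llbracket\Sigma_0\rrbracket+\bd\{v\ne v_0\}.\]
On any local sheet, $T_v$ is the boundary of $\{v=1\}$, so $\|T_v\|=\frac12|Dv|$. Every element of $[\Sigma_0]^G$ is of this form. By the constancy theorem and the isoperimetric inequality, $T_{v'}$ is flat-close to $T_v$ exactly when $v'$ is $L^1$-close to $v$ or to $-v$. Thus $v\mapsto T_v$ is a double cover of $[\Sigma_0]^G$. It is nontrivial, because $(1-2\cdot\one_{A_s})v$ joins $v$ to $-v$, with $A_s$ as in Lemma~\ref{lem:cut}. Its first Stiefel--Whitney class is therefore the generator $\bar\lambda$ of $H^1([\Sigma_0]^G;\mb Z_2)$ that is used to define sweepouts.

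\subsection{Equivariant volume spectrum}\label{ss:width}
A flat-continuous map $\Phi:X\to[\Sigma_0]^G$ on a finite complex is a \emph{$k$-sweepout} if $\Phi^*\bar\lambda^k\neq0$. Simplicial and cubical complexes give the same domains up to homeomorphism. The map has \emph{no concentration of mass on orbits} if $\sup_{x,p}\|\Phi(x)\|(B_r(G\cdot p))\to0$ as $r\to0$. The width $\omega_k$ is the infimum of $\sup_x\mathbf M(\Phi(x))$ over $k$-sweepouts with this property.

We write $x\mapsto-x$ for the involution of a double cover $\widetilde X\to X$. Then a $k$-sweepout is the same as an odd $L^1$-continuous family $(v_x)_{x\in\widetilde X}$ of unit $BV$ sections, where $w_1(\widetilde X)^k\ne0$.

For the trivial class, $k^{-1/(l+1)}\omega_k$ has a finite positive limit \cite[Theorem 1.5]{WangWeyl}. Adding $\llbracket\Sigma_0\rrbracket$ to a sweepout changes its masses by at most $\Area(\Sigma_0)$. Hence, for every class,
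\begin{equation}\label{eq:weyl}
0<\lim_{k\to\infty}k^{-1/(l+1)}\omega_k<\infty .
\end{equation}

\subsection{The Allen--Cahn functional}
Let $W(u)=\frac12(1-u^2)^2$ for $|u|\le2$. Extend it to a smooth even function with $W''$ between two positive constants for $|u|\ge2$. Set
\[e=e(u)=\frac\e2|\nabla u|^2+\frac{W(u)}\e,\qquad d\mu=\frac34\,e\,d\!\Vol,\qquad E_\e(u)=\mu(M).\]
The factor $\frac34$ gives the profile $\tanh(t/\e)$ energy one. Critical points solve
\begin{equation}\label{eq:AC}
\e^2\Delta u=W'(u).
\end{equation}
A solution is \emph{stable} in an open set $U$ if $\int\e^2|\nabla\phi|^2+W''(u)\phi^2\ge0$ for all Lipschitz $\phi$ with compact support in $U$. A minimal hypersurface $\Sigma$ is called stable if $-L_\Sigma\ge0$ on compactly supported functions.

\begin{theorem}\label{thm:limit}
Let $u_i$ solve \eqref{eq:AC} on a closed $(n+1)$-manifold, with $\e_i\to0$, $|u_i|\le1$ and bounded energy. Along a subsequence the following hold.
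\begin{itemize}
\item[(a)] {\rm(\cite[Theorem 1]{HT}; \cite{Gua} for manifolds.)} We have $\mu_i\to\|V\|$ for a stationary integral $n$-varifold $V$. Also $u_i\to v\in BV(\,\cdot\,;\{\pm1\})$ in $L^1$, and locally uniformly off the support of $V$. The density of $V$ is odd a.e.\ on the reduced boundary of $\{v=1\}$, and even a.e.\ elsewhere.
\item[(b)] {\rm(\cite{Ton,TW}; \cite{Gua} for manifolds.)} If the $u_i$ are stable in $U$, then in $U$ the regular part of $V$ is stable and the singular set has dimension at most $n-7$. It is empty if $n\le6$.
\item[(c)] {\rm(\cite[\S18]{Wic}.)} The same bound on the singular set holds in any open set where the regular part of $V$ is stable and the singular set is $\mc H^{n-1}$-null.
\item[(d)] {\rm(\cite[\S3]{Gas}.)} Suppose $V$ has smooth support $\Sigma$. Let $X$ be a vector field that is normal to $\Sigma$ and satisfies $\nabla_\nu X=0$ on $\Sigma$. Then the second variation of $E_{\e_i}$ at $u_i$ in the direction $\langle\nabla u_i,X\rangle$ converges to $\delta^2V(X)$.
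\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Corollary 10.5]{Gh}}]\label{thm:minmax}
Let $E\ge0$ be an even $C^2$ functional on a Hilbert space, satisfying the Palais--Smale condition and having Fredholm Hessian at its critical points. Let $\widetilde X$ be a double cover of a finite $k$-dimensional complex. Let $c$ be the infimum of $\max E\circ\gamma$ over odd continuous maps $\gamma$ on $\widetilde X$. If $c<E(0)$, there is a critical point at level $c$ with Morse index at most $k$.
\end{theorem}

\section{Equivariant Allen--Cahn widths}\label{sec:width}

Let $\mb H$ be the Hilbert space of $H^1$ sections. Define $c_k(\e)$ as the infimum of $\max_xE_\e(u_x)$ over odd continuous maps $\widetilde X\to\mb H$, where $X$ is any finite $k$-dimensional complex and $w_1(\widetilde X)^k\ne0$.

\begin{proposition}\label{prop:width}
$\lim_{\e\to0}c_k(\e)=\omega_k$.
\end{proposition}

The proof is in Section~\ref{ss:proofwidth}. We replace a given family by piecewise smooth data at finitely many vertices, and then interpolate.

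\subsection{Cuts and discretization}

\begin{lemma}\label{lem:cut}
Given $\eta>0$, there are $\delta>0$ and finitely many small tubes $B_{2r_j}(G\cdot p_j)$ with the following property. Put $d_j=\dist(\cdot,G\cdot p_j)$. For each compact $G$-set $Z$ with $\Vol(Z)\le\delta$ there are continuous $\rho_j:[0,1]\to[0,2r_j)$ such that the sets
\[A_s=\bigcup_j\{d_j<\rho_j(s)\},\qquad C_s=\bigcup_j\{d_j=\rho_j(s)\}\supset\bd A_s\]
satisfy $A_0=\emptyset$, $A_1=M$, and $\sum_j\Hn(Z\cap\{d_j=\rho_j(s)\})\le2\eta$ for all $s$.
\end{lemma}

\begin{proof}
Orbits have codimension at least two. So we can cover $M$ by finitely many tubes $B_{r_j}(G\cdot p_j)$ whose doubles are small, with $\Hn\{d_j=r\}\le\eta$ for all $r\le2r_j$. Let $\delta=\eta/\sum r_j^{-1}$. The coarea formula gives $R_j\in(r_j,2r_j)$ with $\sum_j\Hn(Z\cap\{d_j=R_j\})\le\eta$. Now let the radii $\rho_j$ grow from $0$ to $R_j$, one at a time.
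\end{proof}

\begin{definition}
A \emph{tame pair} $(v,K)$ consists of a compact $G$-set $K\subset M$, contained in finitely many compact smooth hypersurfaces with or without boundary, and a unit section $v$ that is locally constant over $M\setminus K$.
\end{definition}

For a tame pair, $\|T_v\|\le\Hn\llcorner K$. Compact subsets of $K$ have Minkowski content equal to their $\Hn$-measure \cite[3.2.39]{Fed}. Therefore, as $\e\to0$,
\begin{equation}\label{eq:recovery}
\text{every weak limit of the energy measures of }v\tanh(\dist(\cdot,K)/\e)\text{ is at most }\Hn\llcorner K .
\end{equation}

\begin{lemma}[Discretization]\label{lem:round}
Given $\eta\in(0,\frac12)$, there is $\delta>0$ with the following property. If $f$ is a $BV$ section with $|f|\le1$, $\int(1-|f|)<\delta$ and $\frac12|Df|(M)<L$, then there is a tame pair with $\|v-f\|_{L^1}\le4\eta$ and $\Hn(K)\le L/(1-\eta)+2\eta$.
\end{lemma}

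\begin{proof}
Smooth $f$ and average over $G$ and $\iota$. At a cost $\eta$ in $L^1$, we may then assume that $f$ is smooth. The set $Z=\{|f|\le1-\eta\}$ has volume at most $\delta/\eta$, so Lemma~\ref{lem:cut} applies to it if $\delta\le\eta^2$ is small. The continuous unit sections over the tubes patch to a unit section $\varsigma$ that is locally constant off $C_1$. By the coarea formula and Sard's theorem, there is a regular value $t$ of $f$ with $|t|<1-\eta$ and $\Hn(\{f\varsigma=t\}\setminus C_1)\le L/(1-\eta)$. Take
\[v=\sgn(f-t\varsigma),\qquad K=(\{f\varsigma=t\}\setminus C_1)\cup(C_1\cap Z).\]
Off $Z$ we have $v=\sgn f$. So the pair is tame, and $\|v-f\|_{L^1}\le\delta+2\Vol(Z)\le3\eta$.
\end{proof}

\subsection{Interpolation}

\begin{lemma}[Interpolation]\label{lem:interp}
Given $k$ and $\eta>0$, there is $\delta>0$ with the following property. Let $\widetilde X$ be a double cover of a finite $k$-dimensional simplicial complex. Suppose each vertex $y$ of $\widetilde X$ carries a tame pair, with $(v_{-y},K_{-y})=(-v_y,K_y)$, $\Hn(K_y)\le L$, and $\|v_y-v_{y'}\|_{L^1}\le\delta$ for adjacent vertices. Then there are
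\begin{itemize}
\item[(i)] an odd $L^1$-continuous family $(v_x)_{x\in\widetilde X}$ of unit sections with $\mathbf M(T_{v_x})\le L+5k\eta$ and no concentration of mass on orbits;
\item[(ii)] for all small $\e$, an odd continuous family $(u_x)_{x\in\widetilde X}$ in $\mb H$ with $E_\e(u_x)\le L+C(k)\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
For a simplex $\sigma$ of $\widetilde X$, let $Z_\sigma$ be the union of the sets $K_y$ and $\{v_y\ne v_{y'}\}$ over its vertices. This is a compact $G$-set of volume at most $k\delta$. For $\delta$ small, Lemma~\ref{lem:cut} gives sets $A_s,C_s$ for $Z_\sigma$.

Let $\mc T_\sigma$ be the class of tame pairs $(v,K)$ such that $K\subset Z_\sigma$ and $v$ agrees off $Z_\sigma$ with the common value of the $v_y$. These classes increase with $\sigma$. If $\dim\sigma\ge1$, choose $(v_\sigma,K_\sigma)\in\mc T_\sigma$ that minimizes $\Hn(K)$ in $\mc T_\sigma$ up to an error $\eta$. For $-\sigma$ use the same sets and the section $-v_\sigma$.

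The \emph{splice} of $(v,K)$ into $(v',K')$ at time $s$ is
\[\bigl(\one_{A_s}v+(1-\one_{A_s})v',\ \ (K\cap A_s)\cup(K'\setminus A_s)\cup(C_s\cap Z_\sigma)\bigr).\]
The class $\mc T_\sigma$ is closed under splicing. The areas of this splice and of the opposite one, with the two pairs exchanged, add up to at most $\Hn(K)+\Hn(K')+4\eta$. The opposite splice has area at least $\Hn(K_\sigma)-\eta$. Hence
\begin{equation}\label{eq:splice}
\text{splicing }(v_\sigma,K_\sigma)\text{ into a pair of }\mc T_\sigma\text{ raises its area by at most }5\eta .
\end{equation}

We define both families by induction on skeleta. Write $x\in\sigma$ as $(1-s)x'+sb_\sigma$, where $x'\in\bd\sigma$ and $b_\sigma$ is the barycenter. Put $u_\sigma=v_\sigma\tanh(\dist(\cdot,K_\sigma)/\e)$, also when $\sigma$ is a vertex, and
\[v_x=\one_{A_s}v_\sigma+(1-\one_{A_s})v_{x'},\qquad u_x=\chi_su_\sigma+(1-\chi_s)u_{x'},\]
where $\chi_s=\min\{1,\e^{-1}\max_j(\rho_j(s)-d_j)_+\}$. We have $\chi_0=0$, and $\chi_1=1$ for small $\e$. So both families are well defined, odd and continuous.

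The mass bound in (i) follows from \eqref{eq:splice}. Moreover, $\|T_{v_x}\|$ is bounded by $\sum_\sigma\Hn\llcorner K_\sigma$ plus a bounded number of the measures $\Hn\llcorner\{d_j=r\}$, $0\le r\le2r_j$. These measures form a weakly compact family, and each vanishes on every orbit. So there is no concentration of mass.

For (ii), take any sequence $\e\to0$ and any points $x_\e$. The recursion describes $x_\e$ by a chain $\sigma_0\subset\dots\subset\sigma_m$, where $\sigma_0$ is a vertex and $m\le k$, and by times $s_1,\dots,s_m$. Pass to a subsequence along which the chain is fixed, the times converge, and the energy measures at stage $i$ of the recursion converge to some $\nu_i$. Let $K_i$ be the set obtained after $i$ splices at the limit times. We claim that
\[\nu_i\le\Hn\llcorner K_i+\vartheta_i\quad\text{for a measure }\vartheta_i\ge0\text{ with }\vartheta_i(M)\le C(i)\eta .\]
Together with \eqref{eq:splice}, this gives (ii).

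For $i=0$ the claim is \eqref{eq:recovery}. For $i\ge1$, write $\sigma=\sigma_i$ and let $s$ be the limit of $s_i$. On $A_s$ we have $\nu_i\le\Hn\llcorner K_\sigma$, and off $A_s\cup C_s$ we have $\nu_i=\nu_{i-1}$. It remains to bound $\nu_i(C_s)$. Almost everywhere,
\[e(u_x)\le C\bigl(e(u_\sigma)+e(u_{x'})+\e^{-1}\one_{\{0<\chi<1\}}|u_\sigma-u_{x'}|^2\bigr)\]
with an absolute constant $C$. Also $u_\sigma-u_{x'}\to0$ locally uniformly off $Z_\sigma$. By Lemma~\ref{lem:cut}, the last term contributes at most $C\eta$ in the limit. Since $K_\sigma\cup K_{i-1}\subset Z_\sigma$ and $\Hn(Z_\sigma\cap C_s)\le2\eta$, we obtain $\nu_i(C_s)\le C(\eta+\vartheta_{i-1}(M))$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:width}}\label{ss:proofwidth}
Fix $\eta>0$, take $\delta$ from Lemma~\ref{lem:interp}, and let $\eta'=\min\{\eta,\delta/9\}$.

Let $L>\omega_k$, and take a $k$-sweepout $(v_x)$ with masses below $L$. Restricting to the $k$-skeleton preserves the condition $w_1^k\ne0$. Subdivide until the values at adjacent vertices are $\eta'$-close in $L^1$. Apply Lemma~\ref{lem:round}, with $\eta'$, at one vertex of each pair $\pm y$, and then apply Lemma~\ref{lem:interp}(ii). Letting $\eta\to0$ gives $\limsup c_k(\e)\le L$.

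Conversely, let $L>\liminf c_k(\e)$. For some arbitrarily small $\e$ there is a competitor $(u_x)$ with energies below $L$. Truncate so that $|u_x|\le1$, and put $f_x=\frac12(3u_x-u_x^3)$. Then
\[\tfrac12|\nabla f_x|=\tfrac34(1-u_x^2)|\nabla u_x|\le\tfrac34e(u_x),\qquad 1-|f_x|\le(1-u_x^2)^2\le2\e\,e(u_x).\]
So Lemma~\ref{lem:round} applies to every $f_x$ once $\e$ is small. Subdivide and discretize as before, and use Lemma~\ref{lem:interp}(i). Letting $\eta\to0$ gives $\omega_k\le L$. \qed

\section{Integral estimates for stable solutions}\label{sec:est}

No group appears in this section or in Section~\ref{ss:jacobi}. Let $u$ solve \eqref{eq:AC} on a closed $(n+1)$-manifold, with $|u|<1$, $E_\e(u)\le C_0$ and $\e$ small. Constants do not depend on $\e$ or $u$. Write
\[u=\tanh(d/\e),\qquad\psi=1-u^2,\qquad Q=|\nabla d|^2-1 .\]
Then $\e\nabla u=\psi\nabla d$ and $\e\nabla\psi=-2u\psi\nabla d$. The energy density and the discrepancy are
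\[e=\frac{\psi^2(2+Q)}{2\e},\qquad\xi:=e-\e|\nabla u|^2=-\frac{\psi^2Q}{2\e}.\]
Let $\mc Lf=\psi^{-2}\Div(\psi^2\nabla f)=\Delta f-4\e^{-1}u\langle\nabla d,\nabla f\rangle$. Direct computation and Bochner's formula give
\begin{align}
\e\Delta d&=2uQ,\label{eq:d}\\
\e^2\Delta\psi&=W''(u)\psi-2\psi^2Q=4\psi-(6+2Q)\psi^2,\label{eq:psi}\\
\tfrac12\mc LQ&=|\nabla^2d|^2+\Ric(\nabla d,\nabla d)+2\e^{-2}\psi Q(1+Q).\label{eq:Q}
\end{align}
The stress tensor $S=e\,g_{_M}-\e\,du\otimes du$ is divergence free.

\subsection{Gradient bound and monotonicity}

\begin{lemma}\label{lem:modica}
We have $Q\le C\e$, $\psi Q\le C\e^2$, $|\nabla d|\le2$ and $\e|\nabla^2d|\le C$. In particular, $e$ is comparable to $\psi^2/\e$, and $\xi\ge-C\e\min\{e,\psi\}$.
\end{lemma}

\begin{proof}
Choose $\kappa>0$ with $\Ric\ge-2\kappa$, and let $\beta=-\log\psi\in[0,2|d|/\e]$. By \eqref{eq:d},
\[\e^2\mc L\beta=2\psi(1+Q)+4u^2Q-8u^2(1+Q)\le(1+Q)(6\psi-4).\]
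With \eqref{eq:Q} this gives $\frac12\mc L(Q-\kappa\e^2\beta)\ge(1+Q)\psi\,(2\e^{-2}Q-3\kappa)$. Thus $Q\le\frac32\kappa\e^2$ at a maximum point of $Q-\kappa\e^2\beta$. Hence
\[Q\le\kappa\e^2(\tfrac32+\beta)\quad\text{everywhere.}\]
This gives $\psi Q\le C\e^2$ and $|\nabla d|^2\le2+|d|$. On each component of the manifold $\int u\psi=0$, so $d$ vanishes somewhere on it. Hence $|d|\le C$, and so $Q\le C\e$. The Hessian bound follows from interior $W^{2,p}$ and Schauder estimates for \eqref{eq:d} on balls of radius $\e$.
\end{proof}

It follows that $\psi$ varies by a bounded factor on balls of radius $\e$. Testing \eqref{eq:psi} with a smooth function $f\ge0$ gives
\begin{equation}\label{eq:tail}
\int f\psi\le3\int f\psi^2+\e^2\int|\Delta f|\,\psi .
\end{equation}
In particular $\int\psi\le C\e$, and $\Vol\{|d|\le\Lambda\e\}\le C_\Lambda\e$ for each $\Lambda$.

\begin{lemma}\label{lem:mono}
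There is $s_0>0$ such that the following hold for all points $p$ and all $s\in[\e,s_0]$.
\begin{itemize}
\item[(i)] $\mu(B_s(p))\ge c\,\psi(p)^2s^n$.
\item[(ii)] If $f\ge0$ is smooth and $\langle S,\nabla^2f\rangle\ge-A(fe+\e\psi)$ on $B_s(p)$, then
\[\e^{-n}\int_{B_{\e/2}(p)}f\,d\mu\le C_A\Bigl(s^{-n}\int_{B_s(p)}f\,d\mu+\e^2\Bigr).\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $r=\dist(p,\cdot)$. For small $t\ge\e$, put $\Phi=\frac14(t^2-r^2)_+^2$ and $I(t)=\int(t^2-r^2)_+fe$. We have $\operatorname{tr}S=ne+\xi\ge(n-C\e)e$, $S(\nabla r,\nabla r)\le e$, and $\nabla^2(r^2/2)=g_{_M}+O(r^2)$. So on $B_t(p)$,
\[\langle S,\nabla^2\Phi\rangle\le-(n-Ct)(t^2-r^2)e+2r^2e .\]
Since $\Div S=0$ and $2\int_{B_t}r^2fe=tI'-2I$, it follows that
\begin{equation}\label{eq:mono}
\int\Phi\langle S,\nabla^2f\rangle=\int f\langle S,\nabla^2\Phi\rangle\le tI'-(n+2-Ct)I .
\end{equation}
For $f=1$, this says that $\exp(Ct)\,t^{-n-2}I$ is nondecreasing. That proves (i), and also $\mu(B_t(p))\le Ct^n$. Then \eqref{eq:tail}, applied to a cutoff function on $B_{2t}(p)$, gives $\int_{B_t(p)}\psi\le C\e t^n$.

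In case (ii), the left side of \eqref{eq:mono} is therefore at least $-C_A(t^2I+\e^2t^{n+4})$. Hence $(\exp(C_At)\,t^{-n-2}I)'\ge-C_A\e^2$. Integrate from $\e$ to $s$.
\end{proof}

\subsection{Two stability inequalities}
Assume now that $u$ is stable in $U$, and let $U'\Subset U$. Fix $\phi\in C_c^\infty(U)$ equal to one near $\overline{U'}$. Constants may depend on $\phi$.

\begin{lemma}\label{lem:first}
$\displaystyle\int_{U'\cap\{|d|\le\e\}}\bigl(|\nabla Q|+\e^{-1}|Q|\bigr)\le C\e^2$.
\end{lemma}

\begin{proof}
Test stability with $\psi\phi$. By \eqref{eq:psi}, this gives $-2\int\psi^3Q\phi^2\le\e^2\int\psi^2|\nabla\phi|^2$. Since $\psi Q\le C\e^2$, we get
\[\int\psi^3|Q|\phi^2\le C\e^3 .\]
Next multiply \eqref{eq:Q} by $\psi^2\phi^2$ and integrate. Using $|\nabla Q|\le4|\nabla^2d|$, we find
\[\int\psi^2\phi^2|\nabla^2d|^2\le4\int\psi^2|\phi||\nabla\phi||\nabla^2d|+C\e,\qquad\text{so}\qquad\int\psi^2\phi^2|\nabla^2d|^2\le C\e .\]
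The function $f=\psi Q$ satisfies $\Delta f=\psi\mc LQ+Q\Delta\psi$, and so $|\Delta f|\le C(|\nabla^2d|^2+\e^{-2}|Q|+1)$. Therefore
\[\int_{\{\phi=1,\ |d|\le5\e\}}\bigl(\e|\Delta f|+\e^{-1}|f|\bigr)\le C\e^2 .\]
Cover $U'\cap\{|d|\le\e\}$ by balls of radius $\e$ centered in this set, whose doubles have bounded overlap. Sum the standard interior estimate $\int_{B_\e}|\nabla f|\le C\int_{B_{2\e}}(\e|\Delta f|+\e^{-1}|f|)$ over these balls. The lemma follows, since $\psi|\nabla Q|\le|\nabla f|+4\e^{-1}|f|$.
\end{proof}

Let $z$ be a smooth function on $U$ with $|\nabla z|=1$. Constants may also depend on bounds for its derivatives. Write $\bd_z$ for the derivative along $\nabla z$, and $\nabla'$ for the part of the gradient orthogonal to $\nabla z$. Define the \emph{tilt}
\[\theta=\min_\pm|\nabla d\pm\nabla z|^2=|\nabla'd|^2+(1-|\bd_zd|)^2 .\]
It is Lipschitz, and smooth where $\theta<1$. Where $\theta\le\frac14$ we have $|\bd_zd|\ge\frac12$. Moreover,
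\begin{equation}\label{eq:theta}
\theta\le2|\nabla'd|^2+|Q|,\qquad|\nabla\theta|\le C(|\nabla^2d|+1),\qquad e=\psi|\bd_zu|+\frac{\psi^2\theta}{2\e}.
\end{equation}

\begin{lemma}\label{lem:second}
Suppose $\int_U\theta\,d\mu\le\lambda^2\le1$. Let $D=U'\cap\{|d|\le\e,\ \frac18\le\theta\le\frac14\}$. Then
\[\int_D|\nabla\theta|\le C\e(\lambda^{3/2}+\e).\]
\end{lemma}

\begin{proof}
Let $Y=\nabla'u=\nabla u-(\bd_zu)\nabla z$ and $B=\nabla^2z$, so that $B(\nabla z,\cdot)=0$. Differentiating \eqref{eq:AC} gives
\[\langle Y,\Delta Y\rangle=\e^{-2}W''(u)|Y|^2-2B(Y,\nabla\bd_zu)+O(|Y||\nabla u|).\]
Since $\nabla\bd_zu=\nabla_{\nabla z}Y+BY+(\bd_z^2u)\nabla z$, we have $2B(Y,\nabla\bd_zu)=\bd_z\bigl(B(Y,Y)\bigr)+O(|Y|^2)$. Multiply by $\phi^2$ and integrate by parts:
\[\int\phi^2|\nabla Y|^2+2\phi|Y|\langle\nabla|Y|,\nabla\phi\rangle+\e^{-2}W''(u)|Y|^2\phi^2\le C\int_U|Y||\nabla u|\le\frac C\e\int_U\theta^{1/2}d\mu\le\frac{C\lambda}\e .\]
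Subtracting the stability inequality for $|Y|\phi$ gives $\int\phi^2(|\nabla Y|^2-|\nabla|Y||^2)\le C\lambda/\e$.

Where $Y\ne0$, let $w=Y/|Y|$ and $\varrho=|\nabla'd||\nabla w|$. Put $\varrho=0$ elsewhere. Then $|\nabla Y|^2-|\nabla|Y||^2=\e^{-2}\psi^2\varrho^2$ a.e., so
\begin{equation}\label{eq:rho}
\int_D\varrho^2\le C\e\lambda .
\end{equation}

We claim that, a.e.\ in $D$,
\begin{equation}\label{eq:hess}
|\nabla^2d|\le C\bigl(\varrho+1+|\nabla Q|+\e^{-1}|Q|\bigr).
\end{equation}
Differentiating $\nabla d=|\nabla'd|\,w+(\bd_zd)\nabla z$ shows that $|\nabla^2d(X,\cdot)|\le\varrho+C$ for unit vectors $X$ orthogonal to $w$ and $\nabla z$. At a.e.\ point where $\nabla'd=0$, its derivative also vanishes, so the same bound holds for all unit $X\perp\nabla z$. For $X=\nabla d/|\nabla d|$ we have $|\nabla^2d(X,\cdot)|=|\nabla Q|/(2|\nabla d|)\le|\nabla Q|$. This controls the Hessian on $n$ orthonormal vectors. The one remaining entry is determined by the trace \eqref{eq:d}. This proves \eqref{eq:hess}.

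Finally, $\Vol(D)\le C\e\int_U\theta\,d\mu\le C\e\lambda^2$. By \eqref{eq:rho} and Cauchy--Schwarz, $\int_D(\varrho+1)\le C\e\lambda^{3/2}$. Now use \eqref{eq:theta}, \eqref{eq:hess} and Lemma~\ref{lem:first}.
\end{proof}

\section{Multiplicity one for min-max minimal $G$-hypersurfaces}\label{sec:mult}

\subsection{Multiplicity one for limit interfaces}\label{ss:jacobi}

\begin{theorem}\label{thm:jacobi}
Let $u_i$ solve \eqref{eq:AC} on a closed manifold of dimension $n+1\ge3$, with $|u_i|<1$ and $\e_i\to0$. Suppose $\mu_i\to\sum_jm_j\Hn\llcorner\Sigma_j$, for finitely many disjoint, connected, closed, embedded minimal hypersurfaces $\Sigma_j$. Let $\mc Y$ be a closed set with $\mc H^{n-2}(\mc Y)<\infty$. Suppose each point outside $\mc Y$ has a neighborhood in which $u_i$ is stable for all large $i$. If $m_j>1$, then $L_{\Sigma_j}\varphi=0$ has a positive solution.
\end{theorem}

\begin{proof}
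Write $\Sigma=\Sigma_j$ and $m=m_j$. We drop the index $i$ and pass to subsequences freely. Let $N$ be a thin tubular neighborhood of $\Sigma$ whose closure misses the other components. If $\Sigma$ is one-sided, pull everything back to the connected double cover of $N$ in which it is two-sided. A positive solution there descends by summing over fibers. So assume $\Sigma$ is two-sided.

By Lemma~\ref{lem:mono}(i), $\psi\to0$ locally uniformly away from $\bigcup\Sigma_j$. There \eqref{eq:psi} gives $\e^2\Delta\psi\ge\psi$, so $\psi=O(\exp(-c/\e))$ near $\bd N$ by the maximum principle. We omit the exponentially small errors that come from cutting off near $\bd N$.

\medskip
{\bf Step 1:} {\it Choose the reference hypersurface and bound the height.}
Let $\mc K=\ker L_\Sigma$. Apply the implicit function theorem on $\mc K^\perp$. For small $a\in\mc K$ we obtain a normal graph $\Sigma_a$ over $\Sigma$, of height $a+O(|a|^2)$, whose mean curvature belongs to $\mc K$ as a function on $\Sigma$. The signed distance $z_a$ to $\Sigma_a$ is smooth on $N$, and depends smoothly on $a$. If $\mc K=0$, then $\Sigma_a$ is simply $\Sigma$.

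Choose $a$ to minimize $\int_Nz_a^2\,d\mu$ over a small closed ball in $\mc K$. These integrals converge uniformly in $a$ to $m\int_\Sigma z_a^2$, so $a\to0$. Put $z=z_a$. Identify $\Sigma_a$ with $\Sigma$, let $\pi:N\to\Sigma$ be the nearest point projection to $\Sigma_a$, and let $h=\Delta z|_{\Sigma_a}\in\mc K$. Define
\[\lambda^2=\int_Nz^2\,d\mu+\sup|h|^2+\e^2 ,\]
so that $\lambda\to0$. The derivative of $z_a$ in a direction $f\in\mc K$ is $-f\circ\pi+o(1)$, uniformly on $N$. So the minimality of $a$ gives
\begin{equation}\label{eq:orth}
\int_Nz\,(f\circ\pi)\,d\mu=o(\lambda)\qquad\text{for every }f\in\mc K .
\end{equation}

Since $N$ is thin, $|z||\nabla^2z|\le\frac12$. Also $|\Delta z|\le\lambda+C|z|$. By Lemma~\ref{lem:modica} and \eqref{eq:theta},
\begin{align*}
\tfrac12\langle S,\nabla^2z^2\rangle&=\xi+\e|\nabla'u|^2+z\bigl(e\Delta z-\e\nabla^2z(\nabla'u,\nabla'u)\bigr)\\
&\ge|\xi|+\tfrac\e2|\nabla'u|^2-C(z^2+\lambda^2)e-C\e\psi\\
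&\ge c\,\theta e-C(z^2+\lambda^2)e-C\e\psi .
\end{align*}
We use this inequality twice: we integrate it, using $\Div S=0$, and we apply Lemma~\ref{lem:mono}(ii) to $z^2+\lambda^2$ with a fixed radius $s$. For every $\Lambda\ge1$ this gives
\begin{equation}\label{eq:height}
\int_N\theta\,d\mu\le C\lambda^2,\qquad |z|\le C_\Lambda\lambda\quad\text{on }N\cap\{|d|\le\Lambda\e\}.
\end{equation}
By \eqref{eq:tail}, $\int_N(z^2+\lambda^2)\psi\le C\e\lambda^2$. As $\psi\le4\exp(-2|d|/\e)$, it follows that
\begin{equation}\label{eq:far}
\int_{N\cap\{|d|>\Lambda\e\}}\bigl(1+z^2/\lambda^2\bigr)\,d\mu\le C\exp(-2\Lambda),
\end{equation}
with $C$ independent of $\Lambda$.

\medskip
{\bf Step 2:} {\it Show that $\e=o(\lambda)$.}
Define the good set
\[\mc G_\Lambda=\{p\in N:\ |d(p)|\le\Lambda\e,\ \ \theta<\tfrac18\text{ on }B_{4\Lambda\e}(p)\}.\]
Suppose $p\in N\setminus\mc G_\Lambda$ and $|d(p)|\le\Lambda\e$. Since $|\nabla\theta|\le C/\e$, we have $\int_{B_{5\Lambda\e}(p)}\theta\,d\mu\ge c_\Lambda\e^n$. By Fubini's theorem and \eqref{eq:height}, such points fill a volume at most $C_\Lambda\e\lambda^2$. Thus
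\begin{equation}\label{eq:bad}
\mu\bigl(N\cap\{|d|\le\Lambda\e\}\setminus\mc G_\Lambda\bigr)\to0 .
\end{equation}

If a fiber of $\pi$ meets $\mc G_\Lambda\cap\{|z|\le\Lambda\e\}$, then $u$ is monotone on the segment $|z|\le\Lambda\e$ of that fiber. On this segment, $\frac34\int\psi|\bd_zu|\,dz\le\frac34\int_{-1}^1(1-u^2)\,du=1$. The last identity in \eqref{eq:theta} then gives $\mu(\mc G_\Lambda\cap\{|z|\le\Lambda\e\})\le\Area(\Sigma)+o(1)$. With \eqref{eq:far} and \eqref{eq:bad}, we get
\[\frac{\lambda^2}{\Lambda^2\e^2}\ge\mu(N\cap\{|z|>\Lambda\e\})\ge(m-1)\Area(\Sigma)-C\exp(-2\Lambda)-o(1).\]
Since $m>1$ and $\Lambda$ is arbitrary, $\lambda/\e\to\infty$.

\medskip
{\bf Step 3:} {\it Select a level set.}
The open set $\Sigma\setminus\mc Y$ is connected. Exhaust it by connected smooth domains $U_1\Subset U_2\Subset\cdots$, and let $U$ denote any one of them. For $(t,b)\in(-\e,\e)\times(\frac18,\frac14)$, put
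\[R=N\cap\{d=t,\ \theta\le b\},\qquad\Gamma=N\cap\{d=t,\ \theta=b\}.\]
By \eqref{eq:d}, the mean curvature $H$ of $R$ satisfies $|H|\le C(\e^{-1}|Q|+|\nabla Q|)$.

For large $i$, the set $\pi^{-1}(U)\cap\{|d|\le\e\}$ is covered by finitely many fixed balls in which Lemmas~\ref{lem:first} and~\ref{lem:second} apply. Combine these lemmas and \eqref{eq:height} with the coarea formula for $d$ and for $(d,\theta)$. On average over $(t,b)$, we obtain
\begin{equation}\label{eq:level}
\begin{gathered}
\Hn(R)\le C,\qquad\int_R\theta\le C\lambda^2,\qquad\int_{R\cap\pi^{-1}(U)}|H|\le C_U\e,\\
\gamma_U:=\mc H^{n-1}(\Gamma\cap\pi^{-1}(U))\le C_U(\lambda^{3/2}+\e).
\end{gathered}
\end{equation}
Use Sard's theorem and Chebyshev's inequality, with a loss of a factor $C2^j$ on $U_j$. We can then fix, for each $i$, a regular value $(t,b)$ of $(d,\theta)$ so that, for every $U$, \eqref{eq:level} holds for all large $i$. By Step 2, its last two bounds are $o(\lambda)$.

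Now $R$ is a compact hypersurface with boundary $\Gamma$, transverse to the fibers of $\pi$. Over each component of $\Sigma\setminus\pi(\Gamma)$, it is a finite union of disjoint smooth graphs. Let $\mathfrak n(x)$ be their number. Let $F^+(x)$ and $F^-(x)$ be the largest and smallest heights, with $F^\pm=0$ where $\mathfrak n=0$. By \eqref{eq:height} and \eqref{eq:level},
\begin{equation}\label{eq:F}
|F^\pm|\le C\lambda,\qquad|\nabla F^\pm|\le C,\qquad\int_{\Sigma\setminus\pi(\Gamma)}|\nabla F^\pm|^2\le C\lambda^2 .
\end{equation}

If $p\in\mc G_\Lambda$, then $|\bd_zd|>\frac12$ on $B_{4\Lambda\e}(p)$. So the fiber through $p$ meets $R$ within distance $4\Lambda\e$ of $p$. Since $e\le C/\e$, this shows that
\begin{equation}\label{eq:trap}
F^-\!\circ\pi-4\Lambda\e\le z\le F^+\!\circ\pi+4\Lambda\e\ \text{ a.e.\ on }\mc G_\Lambda,\qquad\pi_\#(\mu\llcorner\mc G_\Lambda)\le C\Lambda\,\mathfrak n\,\Hn .
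\end{equation}

Apply the divergence theorem on $R$, with the metric pulled back by $\pi$. It gives $|\int\mathfrak n\Div X|\le C\gamma_U\sup|X|$ for vector fields $X$ supported in $U$. Thus $|D\mathfrak n|(U)\to0$, while $\int\mathfrak n\le C$. By the Poincar\'e inequality, $\mathfrak n$ converges in $L^1(U)$ to a constant. This constant is positive, by \eqref{eq:far}, \eqref{eq:bad} and \eqref{eq:trap} with $\Lambda$ large. In particular,
\begin{equation}\label{eq:empty}
\Hn(U\cap\{\mathfrak n=0\})\to0 .
\end{equation}

\medskip
{\bf Step 4:} {\it The top and the bottom converge to Jacobi fields.}
Let $F=F^\pm$. We compute in the metric of $\Sigma_a$, which converges smoothly to that of $\Sigma$. In Fermi coordinates, $\Delta z=h-Pz+O(z^2)$, where $P=|A_{\Sigma_a}|^2+\Ric(\nu,\nu)$. Let $\zeta$ be Lipschitz with compact support in $U\setminus\pi(\Gamma)$. The first variation formula for the graph of $F$ gives
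\[\Bigl|\int_{\{\mathfrak n>0\}}\langle\nabla F,\nabla\zeta\rangle+(h-PF)\zeta\Bigr|\le C\int_R|H|\,|\zeta\circ\pi|+C\int(\lambda^2+|\nabla F|^2)(|\zeta|+|\nabla\zeta|).\]

Fix $\phi\in C_c^\infty(U)$. Cover the compact set $\pi(\Gamma)\cap\operatorname{spt}\phi$ by finitely many small balls, as in the definition of $\mc H^{n-1}$. This gives cutoffs $\eta_j\in[0,1]$ that vanish near this set, tend to $1$ a.e., and satisfy $\limsup_j\int|\nabla\eta_j|\le C\gamma_U$. Take $\zeta=\eta_j\phi$ and let $j\to\infty$. By \eqref{eq:level}, \eqref{eq:F} and \eqref{eq:empty},
\[\Bigl|\int_U\langle\nabla F,\nabla\phi\rangle+(h-PF)\phi\Bigr|\le C_{U,\phi}\bigl(\e+\lambda^2+\gamma_U+\lambda\Hn(U\cap\{\mathfrak n=0\})\bigr)=o(\lambda).\]
The same cutoffs show that the distributional gradient of $F$ in $U$ differs from $\nabla F$ by a measure of mass at most $C\lambda\gamma_U=o(\lambda)$.

Hence $F^\pm/\lambda$ is bounded in $BV(U)$, and converges in $L^1_{\rm loc}(\Sigma\setminus\mc Y)$ to a bounded function $f^\pm$. Also $h/\lambda\to h_\infty\in\mc K$, and $L_\Sigma f^\pm=h_\infty$ weakly on $\Sigma\setminus\mc Y$. The set $\mc Y\cap\Sigma$ has zero capacity in $\Sigma$, so it is removable for bounded solutions. Thus the equation holds on all of $\Sigma$, and
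\[\int h_\infty^2=\int h_\infty L_\Sigma f^\pm=\int f^\pm L_\Sigma h_\infty=0 .\]
Therefore $f^\pm\in\mc K$ and $h=o(\lambda)$. With Step 2, this gives
\begin{equation}\label{eq:norm}
\int_N(z/\lambda)^2\,d\mu\to1 .
\end{equation}

\medskip
{\bf Step 5:} {\it The two limits differ.}
Suppose $f^+=f^-=f$. We claim that
\begin{equation}\label{eq:strong}
\int_N|z/\lambda-f\circ\pi|^2\,d\mu\to0 .
\end{equation}
By \eqref{eq:trap}, the integral over $\mc G_\Lambda\cap\pi^{-1}(U)$ is at most
\[C\Lambda\int_U\bigl(|F^+/\lambda-f|+|F^-/\lambda-f|+4\Lambda\e/\lambda\bigr)^2\,\mathfrak n .\]
This tends to zero, because the bracket is bounded and tends to zero in measure, while $\mathfrak n$ converges in $L^1(U)$. By \eqref{eq:height} and \eqref{eq:bad}, the rest of $N\cap\{|d|\le\Lambda\e\}$ contributes at most $C_\Lambda\Hn(\Sigma\setminus U)+o(1)$. By \eqref{eq:far}, the set $\{|d|>\Lambda\e\}$ contributes at most $C\exp(-2\Lambda)$. Let $i\to\infty$, then $U\uparrow\Sigma\setminus\mc Y$, then $\Lambda\to\infty$. This proves \eqref{eq:strong}.

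But \eqref{eq:orth} and \eqref{eq:strong} imply $\int_N(z/\lambda)^2d\mu\to0$, contrary to \eqref{eq:norm}. So $\varphi=f^+-f^-$ is a nonnegative, nonzero element of $\mc K$. It is positive by the strong maximum principle.
\end{proof}

\subsection{Application to the equivariant volume spectrum}
The passage from an index bound to regularity below is the usual one \cite{Gua,CGM}. We include it because our solutions live on $\widetilde M$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Step 1:} {\it Min-max solutions.}
The functional $E_\e$ is even, $C^2$ and coercive on $\mb H$. Its gradient and Hessian are compact perturbations of a multiple of the identity. So it satisfies the Palais--Smale and Fredholm conditions. Also $E_\e(0)\to\infty$ as $\e\to0$.

Take $\e_i\to0$, and apply Theorem~\ref{thm:minmax} to a complex that realizes $c_k(\e_i)$ up to an error $\e_i$. By Proposition~\ref{prop:width}, we obtain critical points $u_i\in\mb H$, of index at most $k$ in $\mb H$, with $E_{\e_i}(u_i)\to\omega_k$. The gradient of the energy in $H^1(\widetilde M)$ at a section is again a section. So $u_i$ solves \eqref{eq:AC} on $\widetilde M$.

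By the maximum principle, either $|u_i|<1$ or $|u_i|\equiv1$. If the latter happens infinitely often, then $\omega_k=0$ and $0\in[\Sigma_0]^G$, and the empty hypersurface will do. So assume $|u_i|<1$. Theorem~\ref{thm:limit}(a) on $\widetilde M$ gives a unit section $v$ and an invariant varifold. The varifold descends to a $G$-varifold $V$ in $M$, of mass $\omega_k$.

\medskip
{\bf Step 2:} {\it Stability and regularity.}
The potential $W''(u_i)$ is a $G$-invariant function on $M$. Suppose $\phi$ violates stability in an open $G$-subset $U$ of a small tube. Then so does the invariant function $(\int_G\phi(g\,\cdot)^2dg)^{1/2}$, by Cauchy--Schwarz. Multiplying it by a continuous unit section gives a negative direction in $\mb H$ supported over $U$. Hence, among any $k+1$ disjoint sets $U$ of this kind, $u_i$ is stable in at least one.

Take a countable family of small tubes that gives a base for the topology of $M/G$. Pass to a diagonal subsequence so that, in each of these tubes, $u_i$ is eventually stable or eventually unstable. Let $\mc Y$ be the set of points that lie in no eventually stable tube. Then $\mc Y$ consists of at most $k$ orbits. So $\mc H^{n-2}(\mc Y)<\infty$ by \eqref{eq:codim}.

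Diagonalize in the same way over the annuli with rational radii around each orbit in $\mc Y$. For each such orbit there is $r>0$ such that all these annuli of outer radius $r$ are eventually stable. Otherwise we could choose $k+1$ disjoint unstable ones.

By Theorem~\ref{thm:limit}(b), the singular set of $V$ has dimension at most $n-7$ off $\mc Y$, and the regular part is stable in each punctured tube $B_r(G\cdot p)\setminus G\cdot p$ with $p\in\mc Y$. It is then stable in the whole tube, since the orbit has zero capacity in it. By Theorem~\ref{thm:limit}(c), the whole singular set has dimension at most $n-7$. It is $G$-invariant, and every orbit has dimension at least $n-6$. So it is empty.

By the constancy theorem, $V=\sum m_j|\Sigma_j|$, where the $\Sigma_j$ are the $G$-connected components of the support. The parity statement in Theorem~\ref{thm:limit}(a) gives $\sum m_j\llbracket\Sigma_j\rrbracket=T_v=\llbracket\Sigma_0\rrbracket+\bd\Omega$. Here $\Omega$ is the open $G$-set of points outside $\Sigma_0\cup\bigcup_j\Sigma_j$ at which $v\ne v_0$.

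\medskip
{\bf Step 3:} {\it Index.}
Take a finite-dimensional space of $G$-invariant normal fields on which $\delta^2V$ is negative definite. Extend each field by parallel transport along normal geodesics, and cut it off by a function of the distance. The extensions $X$ are $G$-invariant, so $\langle\nabla u_i,X\rangle\in\mb H$. By Theorem~\ref{thm:limit}(d), the second variation of $E_{\e_i}$ in these directions is a negative definite form in $X$ for large $i$. So the space has dimension at most $k$. This gives $\sum_j\Index_G(\Sigma_j)\le k$.

\medskip
{\bf Step 4:} {\it Multiplicity.}
Suppose $m_j>1$. By Step 2, Theorem~\ref{thm:jacobi} applies on $\widetilde M$ to each component of the preimage of $\Sigma_j$. Summing over fibers gives $\varphi>0$ on $\Sigma_j$ with $L_{\Sigma_j}\varphi=0$. Then $\varphi\nu$ is a nontrivial Jacobi field on the double cover of $\Sigma_j$ by unit normals, so the metric is not $G$-bumpy. Also $\int(|A_{\Sigma_j}|^2+\Ric_M(\nu,\nu))\varphi=0$, which is impossible if $\Ric_M>0$.
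\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Let $\Sigma^k$ be the union of the hypersurfaces given by Theorem~\ref{thm:main}. All multiplicities are one, so $\Sigma^k$ lies in $[\Sigma_0]^G$ and has area $\omega_k$. The growth of the areas is \eqref{eq:weyl}. If $\Ric_M>0$, any two closed minimal hypersurfaces meet \cite{Frankel}, so $\Sigma^k$ is connected.
\end{proof}

\end{document}
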